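\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\np}{\nabla_{\!\perp}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sU}{\mathsf U}
\newcommand{\sj}{\mathsf j}
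\newcommand{\ul}[1]{\|#1\|_{\mathrm{ul}}}

\begin{document}

\title{Global regularity for collisional gyrokinetics in toroidal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider charged particles under a strong toroidal magnetic field and Fokker--Planck collisions, with fluctuations at the scale of the Larmor radius. The limit model is the five dimensional nonlinear gyrokinetic system. For any positive Debye length, we prove that smooth data of any size generate a unique global smooth solution. The gradients of density and temperature and the number of species are arbitrary, and the sheared magnetic field need not be symmetric. The proof rests on a gain of $5/6$ of a derivative for the electric potential along the magnetic lines. As a consequence, in the presence of a Boltzmann species and for prepared data, the model approximates the Vlasov--Poisson--Fokker--Planck system on every bounded time interval.
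\end{abstract}

\paragraph{Keywords:} Gyrokinetics, Global regularity, Strongly magnetized plasmas, Relative entropy.

\paragraph{AMS classification:} 35Q83, 35Q84, 35B65, 82D10.

\section{Introduction}

In a tokamak or a stellarator, a hot plasma is held by a strong magnetic field whose lines wind on nested tori. A particle streams along a line and turns rapidly around it. The radius of this gyration, the Larmor radius, is a small fraction $\eps$ of the size of the device. Confinement is limited mainly by turbulence: the gradients of density and temperature feed fluctuations of relative amplitude $\eps$, whose wavelength is of order $\eps$ across the lines and of order one along them.

Computing these fluctuations from the Vlasov--Poisson--Fokker--Planck (VPFP) system would require resolving the gyration. One uses instead the nonlinear gyrokinetic equation of Frieman and Chen \cite{FC}, posed in flux tubes \cite{BCH}; see \cite{Abel} for a review. This equation has five phase space variables, and most predictions of turbulent transport rely on it. In this paper we ask whether its solutions stay smooth, and whether it keeps approximating the kinetic equation, however large the fluctuations become in its own units.

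Let us recall the earlier work. Guiding center limits for uniform fields go back to \cite{GSR,Bre}. Curved fields were treated in \cite{FR} when the electric field is given. M. Bostan and A.-T. Vu \cite{BV} obtained a fluid limit of the three dimensional VPFP system in a curved field. Their theorem assumes that the limit model has a regular solution. They construct one for short times in a cylindrical field, and leave toroidal fields open. Fluctuations at the Larmor scale were studied for uniform fields in \cite{FS,Bos,HK}, and for a cold two dimensional fluid in \cite{BFT}.

On the Cauchy problem for nonlinear gyrokinetic models, the closest works are two dimensional. P.-A. Giorgi and M. Hauray \cite{GH} studied a collisionless model with equal Debye length and Larmor radius. M. Hauray and A. Nouri \cite{HN} proved global existence of weak solutions, and uniqueness for short times, for a quasineutral model with Fokker--Planck collisions. They observed that diffusion in the parallel velocity should regularize along the magnetic lines. The low regularity of the electric field prevented them from using this in the nonlinear problem, and for this reason they removed the parallel variable.

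Our goal is to treat the full system, with parallel streaming, trapped particles, magnetic drifts and magnetic shear. To our knowledge, global regularity for large data was not known for it. The difficulty lies in the parallel direction. The free energy controls the unknown only in $L^2$, and the Poisson equation gives no regularity along the lines. The nonlinear term is then merely integrable in this direction. Moreover the parallel electric force costs a full derivative, which rules out the maximum principle available in two dimensions. We recover the missing regularity from a Volterra equation for the charge density along each line.

\section{Setting of the problem and main results}

\subsection{The physical model and scaling}

We consider finitely many species in the periodic box $\T^3$. Each has a charge $q\ne0$, a mass $m>0$, a collision frequency $\nu>0$, and smooth positive profiles of density $N(x)$ and temperature $T(x)$. We omit the species index, and a sum without subscript runs over the species. The distribution functions $f=f^\eps(t,x,v)$ and the potential $\Phi=\Phi^\eps(t,x)$ solve
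\begin{gather}
\partial_tf+v\cdot\nabla_xf+\frac qm\Big(-\nabla_x\Phi+\frac{v\wedge B}{\eps}\Big)\cdot\nabla_vf=\nu\,\Div_v\Big(\frac Tm\nabla_vf+vf\Big),\label{VFP}\\
\kappa\Phi-\lambda^2\eps^2\Delta_x\Phi=\sum q\Big(\int_{\R^3}f\dd v-N\Big).\label{Poi}
\end{gather}
Here $\lambda\eps$ is the Debye length, and $\lambda>0$ is fixed but arbitrary. The smooth function $\kappa(x)\ge0$ is the linearized Boltzmann response of an additional species, with $\kappa=0$ if there is none. One kinetic species with $\kappa>0$ is the usual model of electron temperature gradient turbulence \cite{Jenko}. In \cite{BV} one waits a time $1/\eps$ for the drifts to cross the device. Here they cross a Larmor radius in a time of order one.

The field $B$ is smooth and divergence free. We assume that $\T^3$ contains a toroidal shell $\Omega$, with smooth coordinates $(\psi,\theta,\zeta)\in[0,1]\times(\R/2\pi\Z)^2$, in which
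\begin{equation}\label{geom}
B\neq0,\qquad B\cdot\nabla\psi=0,\qquad B\cdot\nabla\big(\theta-\iota(\psi)\zeta\big)=0,\qquad\iota'\ne0 .
\end{equation}
Thus the lines wind on the tori $\psi=\mathrm{const}$, with a rotational transform $\iota$ that varies from one torus to the next. We assume that $N$ and $T$ depend only on $\psi$ in $\Omega$, and that their gradients are supported in the interior of $\Omega$. We put
\[
F=N\Big(\frac m{2\pi T}\Big)^{3/2}e^{-m|v|^2/2T},\qquad b=\frac B{|B|},\qquad v_T=\sqrt{\frac Tm},\qquad\varrho=\frac mq\,\frac{v\wedge B}{|B|^2},\qquad\varrho_T=\frac{mv_T}{|qB|}.
\]
Let $w=(w_\parallel,w_\perp)\in\R\times\R^2$ be the coordinates of $v/v_T$ in the orthonormal frame built from $b$ and $\nabla\psi$. Then $F\dd v=NM\dd w$, where $M(w)$ is the standard Gaussian. A function is \emph{gyrotropic} if it is radial in $w_\perp$.

\subsection{The gyrokinetic model}

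The phases $S=(S_1,S_2)=(2\pi\iota(\psi),\theta-\iota(\psi)\zeta)$ are constant along the lines. A \emph{profile} is a function $U(x,y,v)$, defined for $\zeta\in\R$, which is $2\pi$-periodic in $\theta,y_1,y_2$ and satisfies the twist-and-shift condition of \cite{BCH},
\[
U(\psi,\theta,\zeta+2\pi,y_1,y_2-y_1,v)=U(\psi,\theta,\zeta,y_1,y_2,v).
\]
We always take $1/\eps\in\mathbb N$. Then $[U]_\eps=U(x,S(x)/\eps,v)$ is single valued, and
\[
\nabla_x[U]_\eps=[\nabla_xU+\eps^{-1}\np U]_\eps,\qquad\np=\nabla S_1\,\partial_{y_1}+\nabla S_2\,\partial_{y_2}.
\]
We write $\Delta_\perp=\np\cdot\np$.

We denote by $\cS$ the class of smooth profiles that vanish for $\psi$ near $0$ and $1$, and whose derivatives of every order are $O(e^{\delta|v|^2})$ for every $\delta>0$, when $\zeta$ is bounded. For functions of time we require this, time derivatives included, uniformly on bounded intervals. Elements of $\cS$ are extended by zero outside $\Omega$.

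Let $\cT U=U(x,y+\varrho\cdot\nabla S,v)$ be the shift to the guiding center. The \emph{gyroaverage} $\langle U\rangle$ is the mean of $\cT^{-1}U$ over the rotations of $v$ around $b$. For a function $\phi(x,y)$ we have $\langle\phi\rangle=J\phi$, where $J=J_0(\varrho_T|w_\perp|\sqrt{-\Delta_\perp})$ and $J_0$ is the Bessel function.

The unknowns of the gyrokinetic system are gyrotropic profiles $g$, one for each species, and a profile $\phi(t,x,y)$. They solve
\begin{gather}
\partial_tg+Xh+(v_d+v_E)\cdot(\np h+\nabla_x\ln F)=\nu\,(Lh+\varrho_T^2\Delta_\perp h),\qquad h=g+\frac qTJ\phi,\label{GK}\\
\Big(\kappa-\lambda^2\Delta_\perp+\sum\frac{q^2N}T\Big)\phi=\sum q\int_{\R^3}Jh\,F\dd v .\label{GKP}
\end{gather}
Here $\nabla_x\ln F=\nabla\ln N+\frac12(|w|^2-3)\nabla\ln T$, and in the variables $(x,y,w)$
\begin{gather*}
X=v_T\Big(w_\parallel\,b\cdot\nabla_x+\frac{\Div\,b}2\big(|w_\perp|^2\partial_{w_\parallel}-w_\parallel\,w_\perp\cdot\nabla_{w_\perp}\big)\Big),\qquad L=\Delta_w-w\cdot\nabla_w,\\
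v_d=\frac{T}{q|B|}\,b\wedge\Big(w_\parallel^2\,(b\cdot\nabla)b+\frac{|w_\perp|^2}2\nabla\ln|B|\Big),\qquad v_E=\frac{B\wedge\np J\phi}{|B|^2}.
\end{gather*}
The operator $X$ describes parallel streaming and the mirror force, $v_d$ is the magnetic drift, and $v_E$ is the electric cross field drift.

\subsection{Main results}

The main result of the paper is the following.

\begin{thm}\label{T1}
Assume \eqref{geom}, $\lambda>0$, and $\nu>0$ for every species.
\begin{enumerate}
\item[(i)] Let $\kappa>0$. For any gyrotropic data $g_{\rm in}\in\cS$, the system \eqref{GK}, \eqref{GKP} has a unique solution $g\in\cS$ on $[0,\infty)$ with $g(0)=g_{\rm in}$.
\item[(ii)] Let $\kappa\ge0$. The same holds in the class of profiles with zero mean in $y$, when the $y$-independent term $v_d\cdot\nabla_x\ln F$ is omitted from \eqref{GK}.
\end{enumerate}
\end{thm}

There is no restriction on the size of the data or of the gradients. The system in (ii) is the electrostatic flux tube model, and it includes plasmas in which all species are kinetic. The term omitted there drives only the mean in $y$, which decouples from the fluctuations.

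Theorem \ref{T1} allows us to justify the strong field limit for arbitrarily long times, with no hypothesis on the limit model. To a solution we associate
\begin{equation}\label{u1}
u_1=\varrho\cdot\nabla_x\ln F-\frac qT\phi+\cT h .
\end{equation}

\begin{thm}\label{T2}
Let $\kappa>0$, let $g_{\rm in}\in\cS$ be gyrotropic, and let $g$ be given by Theorem \ref{T1}(i). Let $1/2<\alpha\le1$ and assume that
\[
0\le f^\eps_{\rm in}\le C_0,\qquad\iint\big|f^\eps_{\rm in}-F(1+\eps[u_1(0)]_\eps)\big|^2\,\frac{\dd v\dd x}F\le C_0\,\eps^{2+2\alpha}.
\]
For every $t_*>0$ there are $C,\eps_0>0$ with the following property. If $\eps<\eps_0$, every weak solution of \eqref{VFP}, \eqref{Poi} with these data, in the sense of Definition \ref{weak}, satisfies for almost all $t\le t_*$
\begin{multline*}
\sum\iint(1+|v|^2)\Big|\frac{f^\eps-F}\eps-F[u_1]_\eps\Big|\dd v\dd x+\Big\|\frac{\Phi^\eps}\eps-[\phi]_\eps\Big\|_{L^2}\\
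+\big\|\nabla_x\Phi^\eps-[\np\phi]_\eps\big\|_{L^2}\le C\eps^\alpha e^{C\sqrt{\ln(1/\eps)}} .
\end{multline*}
\end{thm}

For instance, $f^\eps_{\rm in}=F(1+\eps[u_1(0)]_\eps)_+$ is admissible with $\alpha=1$.

\begin{remark}
The proof of Theorem \ref{T1} needs $\lambda>0$ and $\nu>0$. It does not decide the quasineutral case $\lambda=0$, which is the closure used in \cite{HN}, nor the collisionless case. Our bounds grow with time, so we do not prove that the turbulence saturates. Theorem \ref{T2} needs $\kappa>0$ and does not reach the transport time $\eps^{-2}$. Its scaling differs from that of \cite{BV}, and we make no claim about the fluid model obtained there.
\end{remark}

We use several known ideas. The smoothing effect of the gyroaverage and the form of the averaged collision operator are found in \cite{HN}. The gain along the lines combines velocity averaging \cite{GLPS} with hypoellipticity \cite{Bou}. The electric force is handled by the criterion of Penrose \cite{Pen}, as in \cite{HKR} for the quasineutral limit and in \cite{Bed} for weak collisions. Theorem \ref{T2} is proved by the relative entropy method \cite{Yau,Bre,BV}. We weight the entropy by the temperature, as in \cite{FN}, which removes the cubic velocity moments.

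The paper is organized as follows. Section \ref{Prel} deals with weak solutions and with the gyroaverage. In Section \ref{Der} we derive the limit model and construct an approximate solution. In Section \ref{Conv} we deduce Theorem \ref{T2} from Theorem \ref{T1}. The last three sections, which do not depend on these, prove Theorem \ref{T1}. We reformulate the model in Section \ref{Ref}, estimate the electric field in Section \ref{Field}, and construct the global solution in Section \ref{Glob}.

\section{Preliminaries}\label{Prel}

In Sections \ref{Prel}--\ref{Conv} we assume $\kappa>0$, and derivatives in $x$ are taken at fixed $v$. The free energy is
\[
\mathcal E[f]=\sum\iint\Big(Tf\ln f+\frac m2|v|^2f\Big)\dd v\dd x+\frac12\int\big(\kappa\Phi^2+\lambda^2\eps^2|\nabla_x\Phi|^2\big)\dd x .
\]

\begin{defi}\label{weak}
A weak solution is a distributional solution of \eqref{VFP}, \eqref{Poi} with initial data $f_{\rm in}$ and with the following properties. Its kinetic energy is bounded on bounded time intervals, and $0\le f(t)\le e^{3\nu t}\|f_{\rm in}\|_{L^\infty}$. With $A=\frac Tm\nabla_vf+vf$, we have for almost all $t$
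\begin{equation}\label{FE}
\mathcal E[f(t)]+\sum\nu m\int_0^t\!\!\iint\frac{|A|^2}f\le\mathcal E[f_{\rm in}]+\sum\int_0^t\!\!\iint v\cdot\nabla T\,f\ln f .
\end{equation}
\end{defi}

Such solutions exist globally for bounded data of finite energy, by the usual regularization of the Poisson kernel \cite{CS}. The regularized solutions satisfy \eqref{FE} with equality. They are strongly compact, because $\nabla_vf$ is bounded in $L^2$ and velocity averages are compact \cite{DL}. The last term of \eqref{FE} then passes to the limit, thanks to the elementary inequality
\begin{equation}\label{flnf}
f|\ln f|\le(C+a)f+e^{-a/2}\qquad(a\ge0,\ f\text{ bounded}),
\end{equation}
used with $a=|v|^{1/2}$.

The dominant operator acting on profiles is $\cG=v\cdot\np+\frac qm(v\wedge B)\cdot\nabla_v$.

\begin{lemma}\label{gyro}
Let $h\in\cS$ be gyrotropic.
\begin{enumerate}
\item[(a)] We have $\cG\varrho=-v_\perp$ and $\cG\cT h=0$. A profile $U\in\cS$ belongs to $\cG\cS$ if and only if $\langle U\rangle=0$.
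\item[(b)] If $a=a(x,|v|^2)$ and $B\cdot\nabla_xa=0$, then $\langle v\cdot\nabla_x(\varrho\cdot\nabla_xa)\rangle=v_d\cdot\nabla_xa$.
\item[(c)] We have $\langle v\cdot\nabla_x\cT h\rangle=Xh+v_d\cdot\np h$ and $\langle L\cT h\rangle=Lh+\varrho_T^2\Delta_\perp h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first identity is $(v\wedge b)\wedge b=-v_\perp$. Since $B\cdot\nabla S=0$, it gives $\cG\cT=\cT\frac qm(v\wedge B)\cdot\nabla_v$. The last operator generates the rotations around $b$, and is inverted on functions of zero mean by an integration in the angle. This integration and $\cT^{\pm1}$ preserve $\cS$.

(b) We have $\varrho\cdot\nabla_xa=\frac mq\,v\cdot W$ with $W=b\wedge\nabla_xa/|B|$, and
\[
\langle v\otimes v\rangle=v_\parallel^2\,b\otimes b+\tfrac12|v_\perp|^2(I-b\otimes b).
\]
Put $c=b\wedge(b\cdot\nabla)b$, which is the perpendicular part of $\mathrm{rot}\,b$. From $b\cdot W=0$ we get $b\otimes b:\nabla_xW=c\cdot\nabla_xa/|B|$. Moreover
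\[
\Div_xW=\mathrm{rot}(b/|B|)\cdot\nabla_xa=(c+b\wedge\nabla\ln|B|)\cdot\nabla_xa/|B| .
\]
These three formulas give (b).

(c) The averages of $v\cdot\nabla_xw_\parallel$ and $v\cdot\nabla_x|w|^2$ are $\frac12v_T|w_\perp|^2\Div\,b$ and $0$. These are the values of $Xw_\parallel$ and $X|w|^2$. Differentiating $h$ therefore contributes $Xh$. Differentiating the shift contributes $v_d\cdot\np h$, by (b) with $a=S_1,S_2$. Finally $L=\frac Tm\Delta_v-v\cdot\nabla_v$ and
\begin{equation}\label{dvT}
\nabla_v\cT=\cT\Big(\nabla_v+\frac mq\,\frac{B\wedge\np}{|B|^2}\Big).
\end{equation}
The cross terms in $\cT^{-1}L\cT h$ are odd in $v_\perp$, and the others give the second identity.
\end{proof}

\section{Derivation of the limit model}\label{Der}

We follow the classical computation \cite{Catto,FC} and keep track of the remainders. Let $f^*=Fe^{\eps u}$, let $\Phi^*$ be its potential given by \eqref{Poi}, and put
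\[
\mathcal D^*=\partial_t+v\cdot\nabla_x+\frac qm\Big(-\nabla_x\Phi^*+\frac{v\wedge B}\eps\Big)\cdot\nabla_v .
\]
The residual $r$ is defined by $\mathcal D^*f^*-\nu\,\Div_v(\frac Tm\nabla_vf^*+vf^*)=rf^*$, that is
\begin{equation}\label{res}
r=v\cdot\nabla_x\ln F+\frac qT\,v\cdot\nabla_x\Phi^*+\eps\,\mathcal D^*u-\nu\eps Lu-\nu\eps^2\frac Tm|\nabla_vu|^2 .
\end{equation}
We set $R=K_0\sqrt{\ln(1/\eps)}$. The constant $K_0$ is chosen so large that the Gaussian tails over $|v|\ge R$ met below are $O(\eps^5)$. Note that $e^{4\delta R^2}$ is an arbitrarily small negative power of $\eps$ when $\delta$ is small.

\begin{pro}\label{app}
Let $g\in\cS$ solve \eqref{GK}, \eqref{GKP} on $[0,t_*]$. For small $\eps$ there is a smooth function $u$, vanishing for $|v|\ge2R$, such that for every $\delta>0$
\begin{gather}
\eps|u|\le1,\qquad|\nabla_vu|\le C_\delta e^{\delta|v|^2},\qquad\iint\frac{|f^*-F(1+\eps[u_1]_\eps)|^2}F\le C\eps^4,\label{a1}\\
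|\Phi^*-\eps[\phi]_\eps|\le C\eps^2,\qquad|\nabla_x\Phi^*-[\np\phi]_\eps|\le C\eps,\label{a2}\\
|r|\le C_\delta\,\eps^2e^{\delta|v|^2}\ \text{ for }|v|\le R,\qquad|r|\le C|v|^3\ \text{ for }|v|\ge R .\label{a3}
\end{gather}
\end{pro}

\begin{proof}
Insert $u=[u_1+\eps u_2]_\eps$ and $\Phi^*=[\eps\phi+\eps^2\phi_2]_\eps$ in \eqref{res}. The terms of order $1$ and $\eps$ vanish if
\begin{equation}\label{orders}
v\cdot\nabla_x\ln F+\cG\Big(u_1+\frac qT\phi\Big)=0,\qquad\cG\Big(u_2+\frac qT\phi_2\Big)+G=0,
\end{equation}
where
\[
G=(\partial_t+v\cdot\nabla_x)u_1+\frac qT\,v\cdot\nabla_x\phi-\frac qm\np\phi\cdot\nabla_vu_1-\nu Lu_1 .
\]
The first equation holds by \eqref{u1} and Lemma \ref{gyro}(a).

For the second one we compute $\langle G\rangle$. Let $u_0=\varrho\cdot\nabla_x\ln F$. Then
\[
\nabla_vu_0=\frac mq\,\frac{B\wedge\nabla_x\ln F}{|B|^2}+\frac{mv}{T^2}\,\varrho\cdot\nabla T .
\]
The perpendicular part of $\nabla_vh$ is $v_\perp h^\flat$, with $h^\flat$ gyrotropic. Using \eqref{dvT} we obtain
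\begin{align*}
G={}&\partial_t\Big(\cT h-\frac qT\phi\Big)+(v\cdot\nabla_x-\nu L)(u_0+\cT h)+\frac{B\wedge\np\phi}{|B|^2}\cdot\big(\cT\np h+\nabla_x\ln F\big)\\
&-\cG\Big(\frac q{T^2}\,\phi\,\varrho\cdot\nabla T+\frac qm\,\phi\,\cT h^\flat\Big).
\end{align*}
The term $Lu_0$ is odd in $v_\perp$ and independent of $y$. Hence, by Lemma \ref{gyro}, the condition $\langle G\rangle=0$ is exactly \eqref{GK}. So there is $\tilde u_2\in\cS$ with $\cG\tilde u_2=-G$, and we put $u_2=\tilde u_2-\frac qT\phi_2$.

At order $\eps$, the Poisson equation is \eqref{GKP}. At order $\eps^2$ it reads
\[
\Big(\kappa-\lambda^2\Delta_\perp+\sum\frac{q^2N}T\Big)\phi_2=\lambda^2(\nabla_x\cdot\np+\np\cdot\nabla_x)\phi+\sum q\int\Big(\tilde u_2+\frac{u_1^2}2\Big)F\dd v,
\]
which determines a smooth profile $\phi_2$.

We now take $u=\chi(|v|/R)[u_1+\eps u_2]_\eps$, where the smooth cutoff $0\le\chi\le1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Then \eqref{a1} follows from Taylor's formula. The function $\Phi'=\Phi^*-[\eps\phi+\eps^2\phi_2]_\eps$ satisfies $\kappa\Phi'-\lambda^2\eps^2\Delta_x\Phi'=O(\eps^3)$. The maximum principle and the gradient estimate on balls of radius $\eps$ give $|\Phi'|+\eps|\nabla_x\Phi'|\le C\eps^3$. This proves \eqref{a2} and, with \eqref{orders}, the first bound in \eqref{a3}.

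For $|v|\ge R$ we use that $\cG$ commutes with the cutoff. The terms of order one in \eqref{res} then add up to $(1-\chi)\,v\cdot[\nabla_x\ln F+\frac qT\np\phi]_\eps$, which is $O(|v|^3)$. The other terms are $O(\eps^{1/2}|v|)$.
\end{proof}

\section{Convergence result}\label{Conv}

Let $f$ be a weak solution. We put $\Psi=\Phi-\Phi^*$ and $\eta=f\ln(f/f^*)-f+f^*\ge0$, and we define the modulated energy
\[
\cH=\sum\iint T\eta\dd v\dd x+\frac12\int\big(\kappa\Psi^2+\lambda^2\eps^2|\nabla_x\Psi|^2\big)\dd x .
\]

\begin{pro}\label{rel}
Let $a=\eps\frac Tm\nabla_vu$. For almost all $t$,
\begin{equation}\label{relE}
\cH(t)\le\cH(0)+\sum\int_0^t\!\!\iint\Big\{\big(v\cdot\nabla T\,\eta-T(f-f^*)r\big)-q\Psi f^*r+q(f-f^*)\,a\cdot\nabla_x\Psi\Big\}.
\end{equation}
\end{pro}

\begin{proof}
The first variation of $\mathcal E$ at $f^*$ is $\Theta=T(1+\ln f^*)+\frac m2|v|^2+q\Phi^*$, and
\[
\cH=\mathcal E[f]-\mathcal E[f^*]-\sum\iint\Theta\,(f-f^*).
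\]
We have $\nabla_v\Theta=ma$, which vanishes for $|v|\ge2R$. So $\Theta$ is an admissible test function. By \eqref{FE} and the weak formulation, $\cH(t)-\cH(0)$ is at most the time integral of
\[
\sum\iint\Big\{v\cdot\nabla T\,f\ln f-\nu m\frac{|A|^2}f+\nu m\,a\cdot A-f\,\mathcal D^*\Theta+qf\,a\cdot\nabla_x\Psi+f^*\partial_t\Theta\Big\}.
\]
Since $\frac Tm\nabla_vf^*+vf^*=af^*$, the equation of $f^*$ gives
\begin{gather*}
\mathcal D^*\Theta=v\cdot\nabla T\,(1+\ln f^*)+Tr+q\,\partial_t\Phi^*+\nu\big(T\,\Div_va+m\,a\cdot(a-v)\big),\\
\iint f^*\partial_t\Theta=\iint\big(v\cdot\nabla T+Tr+q\,\partial_t\Phi^*\big)f^* .
\end{gather*}
After an integration by parts, the terms containing $\nu$ add up to $-\nu m\iint|A-af|^2/f\le0$. Finally, the symmetry of \eqref{Poi} and $\int vf^*\dd v=\int af^*\dd v$ yield
\[
\sum\iint q(f-f^*)\partial_t\Phi^*=\sum\iint q\Psi\,\partial_tf^*=\sum\iint qf^*\big(a\cdot\nabla_x\Psi+\Psi r\big).
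\]
Collecting the terms we obtain \eqref{relE}. The cubic terms in its first bracket cancel, see \eqref{cubic} below, so the integrand is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\cH_+=\cH+\eps^4$. Write $f-f^*=d_1+d_2$, where $d_2=(f-f^*)\mathbf 1_{\{f>2f^*\}}$. Then
\[
d_1^2\le Cf^*\eta,\qquad0\le d_2\le C\eta .
\]
Let $c=\min m/(4T)$. If $|v|\ge R$ and $f>e^{-c|v|^2}$, then $\eta\ge\frac c2|v|^2f$. Therefore
\begin{equation}\label{tail}
\iint_{|v|\ge R}|v|^2f\le C\cH_+,\qquad\iint|v|^2d_2\le CR^2\cH_+ .
\end{equation}

\emph{The first two terms of \eqref{relE}.} By \eqref{a3}, the region $|v|\le R$ contributes at most $CR\cH+C\eps^2\cH^{1/2}$ to the first one. For $R\le|v|\le2R$ its integrand is at most $CR\big(\eta+|v|^2(f+f^*)\big)$. For $|v|\ge2R$ we have $f^*=F$, and with $\mu=T\ln F+\frac m2|v|^2$, a function of $x$ only,
\begin{equation}\label{cubic}
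v\cdot\nabla T\,\eta-T(f-F)r=v\cdot\nabla T\,(f\ln f-f-F\ln F+F)-(f-F)\,v\cdot\nabla_x(\mu+q\Phi^*).
\end{equation}
By \eqref{flnf} with $R|v|$ in place of $a$, this is at most $CR|v|^2f$, up to terms of integral $O(\eps^5)$. In view of \eqref{tail}, the first term is bounded by $CR\cH_+$. The second one is bounded by $C\eps^2\cH^{1/2}\le C\cH_+$.

\emph{The last term.} By \eqref{a1} and the Cauchy--Schwarz inequality, $d_1$ contributes at most $C\cH$. For every $\delta>0$, the contribution of $d_2$ is at most
\[
C_\delta\,\eps^{-\delta}\,\|\eps\nabla_x\Psi\|_{L^3}\Big\|\int_{|v|\le2R}d_2\dd v\Big\|_{L^{3/2}} .
\]
The last integral is bounded by $CR^3$ in $L^\infty$ and by $C\cH$ in $L^1$, hence by $CR\cH^{2/3}$ in $L^{3/2}$. Next,
\[
(1-\lambda^2\eps^2\Delta_x)\Psi=\Big((1-\kappa)\Psi+\sum q\int d_1\dd v\Big)+\sum q\int d_2\dd v .
\]
The bracket is bounded by $C\cH^{1/2}$ in $L^2$. Since $d_2$ is bounded, $\int d_2\dd v\le C(\int|v|^2d_2\dd v)^{3/5}$. So the last sum is bounded by $C(R^2\cH_+)^{3/5}$ in $L^{5/3}$. The kernel of $\eps\nabla_x(1-\lambda^2\eps^2\Delta_x)^{-1}$ has $L^p$ norm $O(\eps^{3/p-3})$ for $p<3/2$. Young's inequality with $p=6/5$ and $p=15/11$ gives
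\[
\|\eps\nabla_x\Psi\|_{L^3}\le C\eps^{-1/2}\cH_+^{1/2}+C\eps^{-4/5}R^{6/5}\cH_+^{3/5}.
\]

\emph{Conclusion.} Absorbing the powers of $R$ into $\eps^{-\delta}$, we have shown that
\[
\cH_+(t)\le\cH_+(0)+\int_0^t\Big\{CR+C_\delta\,\eps^{-\delta}\Big(\big(\cH_+/\eps^3\big)^{1/6}+\big(\cH_+/\eps^3\big)^{4/15}\Big)\Big\}\cH_+\dd\tau .
\]
Since $\eta\le(f-f^*)^2/f^*$, the hypothesis and \eqref{a1} give $\cH_+(0)\le C\eps^{3+2\alpha'}$, where $\alpha'=\alpha-1/2>0$. Take $\delta=\alpha'/6$. The right hand side above is continuous in $t$. As long as it is below $\eps^{3+\alpha'}$, the brace is at most $CR$, and Gronwall's lemma bounds the right hand side by $C\eps^{3+2\alpha'}e^{CRt_*}$. This is $o(\eps^{3+\alpha'})$, so the bound holds on $[0,t_*]$ for small $\eps$. Finally
\[
\iint(1+|v|^2)|f-f^*|\le C\cH_+^{1/2}+CR^2\cH_+,
\]
and the theorem follows from \eqref{a1} and \eqref{a2}.
\end{proof}

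\section{Reformulation of the limit model}\label{Ref}

We turn to Theorem \ref{T1}, whose two cases are treated together. In case (ii) all profiles have zero mean in $y$. We work in the variables $(x,y,w)$ and do not require the unknown to be gyrotropic.

\subsection{Symmetric form}

The equations contain no derivative of the unknown with respect to $\psi$. We may therefore substitute $\psi=(1+\cos\sigma)/2$ and regard $x=(\sigma,\theta,\zeta)$ as a point of a torus. The vector fields
\[
Y_1=\partial_{y_1}-\frac\zeta{2\pi}\partial_{y_2},\qquad Y_2=\partial_{y_2}
\]
map profiles to profiles. We have $\np=2\pi\nabla\iota\,Y_1+(\nabla\theta-\iota\nabla\zeta)Y_2$, and the two vectors in this formula are linearly independent.

Multiply $g$ and $h$ by $\sqrt{NT}$, keeping the same names, and put $\sj=q\sqrt{N/T}\,J$. The system becomes
\begin{equation}\label{sym}
\partial_tg+\cA(g+\Gamma g)+Y\cdot(Vg)=\cR,\qquad\Gamma g=\sj\,\phi[g],\qquad\phi[g]=P^{-1}\sum\int\sj g\,M\dd w,
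\end{equation}
where
\begin{gather*}
\cA=X+v_d\cdot\np-\nu(L+\varrho_T^2\Delta_\perp),\qquad P=\kappa-\lambda^2\Delta_\perp+\sum\frac{q^2N}T\int(1-J^2)M\dd w,\\
V=\frac{B\cdot(\nabla S_1\wedge\nabla S_2)}{|B|^2}\,(-Y_2J\phi,\,Y_1J\phi),\qquad\cR=-\sqrt{NT}\,(v_d+v_E)\cdot\nabla_x\ln F .
\end{gather*}
In case (ii), $v_d$ is omitted from $\cR$. Observe that $Y\cdot V=0$ and $V\cdot Y\Gamma g=0$. For each $x$, the operator $\Gamma$ is symmetric and nonnegative for the scalar product
\[
(g,g')=\sum\int_{\T^2}\int_{\R^3}g\,g'M\dd w\dd y .
\]

\subsection{A scale of norms}

We call $\partial_\sigma,\partial_\theta,\partial_\zeta$ \emph{heavy letters} and give them order $2$. The derivatives $Y_1,Y_2,\partial_{w_i}$ and the multiplications by $w_i$ are \emph{light letters}, of order $1$. A \emph{word} is a product of letters, and its order is the sum of their orders. An operator has order $s$ if it is a combination of words of order at most $s$, with coefficients smooth in $x$.

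The only nonzero commutators are $[\partial_\zeta,Y_1]=-Y_2/2\pi$, $[\partial_{w_i},w_i]=1$, and those of heavy letters with coefficients. Each of them lowers the order by $2$. Hence the commutator of two operators of orders $s$ and $s'$ has order $s+s'-2$.

We define the following functions of $x$:
\[
|g|_s^2=\sum_{\mathrm{ord}\,Z\le s}(Zg,Zg),\qquad U_s={\sum_{\mathrm{ord}\,Z\le s}}'\ \|ZY\phi[g]\|_{L^\infty(\T^2)} .
\]
The prime restricts the sum to words made of heavy letters and of $Y_1,Y_2$. We denote by $z$ the arclength along a magnetic line, so that $\partial_z=b\cdot\nabla_x$, and by $I$ a segment of line of length one.

\begin{lemma}\label{calc}
Let $s$ be even and let $Z$ be a word of order at most $s$. Then
\begin{gather}
|g|_{s+1}\le C\sum_{\mathrm{ord}\,Z'\le s}|Z'g|_1,\qquad|g|_{s+1}^2\le C|g|_s|g|_{s+2},\qquad|[Z,\cA]g|_0\le C|g|_{s+1},\label{c1}\\
(\cA h,h)\ge\tfrac12\,\partial_z(v_Tw_\parallel h,h)+c|h|_1^2-C|h|_0^2,\qquad c>0 .\label{c2}
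\end{gather}
\end{lemma}

\begin{proof}
A word of odd order $s+1$ contains a light letter $\ell$. It thus equals $\ell Z'$ with $Z'$ of order $s$, up to lower order. This gives the first inequality. The second follows from $|\ell Z'g|_0^2=(\ell^*\ell Z'g,Z'g)$, since the adjoint $\ell^*$ has order $1$. The third holds because $\cA$ has order $3$.

The part of $X$ acting on $w$ preserves $|w|$, so that
\[
2(Xh,h)=(\partial_z+\Div\,b)(v_Tw_\parallel h,h).
\]
The drift $v_d\cdot\np$ is skew, and the collisions contribute at least $c(|\nabla_wh|_0^2+|Yh|_0^2)$. We conclude with the Gaussian inequality $|w_ih|_0\le C(|h|_0+|\nabla_wh|_0)$.
\end{proof}

\subsection{The field operator}

Near any segment $I$ we choose a branch of $\zeta$ bounded by a fixed constant, and we expand $g=\sum_{l\in\Z^2}g_l\,e^{il\cdot y}$. Put $K=1+|l|$. On the mode $l$, the operator $\np$ is the multiplication by $ik$, where $k=l\cdot\nabla S$ and $|k|$ is comparable to $|l|$. We write $|g_l|_s$ for $|g_le^{il\cdot y}|_s$.

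We say that a kernel has \emph{size} $K^a$ if its $L^2$ norm in the velocity variables, for the weight $M$, is $O(K^a)$. We also require that this bound persist after multiplication by powers of $w$, and lose at most a factor $K$ for each derivative in $x$ or $w$.

The function $\xi\mapsto J_0(|\xi|)$ on $\R^2$ and all its derivatives are $O((1+|\xi|)^{-1/2})$. Since $1/|w_\perp|$ is locally integrable, $\sj$ has size $K^{-1/2}$. Next, $P\ge cK^2$ because $\lambda>0$, and $P^{-1}$ has size $K^{-2}$. Thus
\begin{equation}\label{size}
\text{the kernel of }\phi[\,\cdot\,]\text{ has size }K^{-5/2},\qquad\text{the kernel of }\Gamma\text{ has size }K^{-3}.
\end{equation}

\begin{lemma}\label{field}
For every $s\ge0$ we have $|\Gamma g|_s+U_s\le C|g|_s$ and $|\cR|_s\le C(1+|g|_s)$. Also $|\Gamma g|_1\le C|g|_0$. If $s$ is even and $Z$ is a word of order at most $s$, then:
\begin{enumerate}
\item[(a)] $|[Z,\Gamma]g|_3\le C|g|_s$.
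\item[(b)] If $Z$ contains only heavy letters and $Y_1,Y_2$, then
\[
\big\|ZY\phi[g]-Y\phi[Zg]\big\|_{L^\infty(I\times\T^2)}^2\le C\int_I|g|_s^2\dd z .
\]
\item[(c)] $Z\,Y\cdot(Vg)=Y\cdot(VZg+G_1)$, with $|G_1|_0\le C\sum_{r=1}^sU_r|g|_{s-r}$. Moreover $|V|\le CU_0$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statements follow from \eqref{size} and the Leibniz rule. For $U_s$ one uses that $K^{-3/2}$ is square summable over $\Z^2$.

(a) In $\Gamma Zg$, move the letters involving $w$ onto the kernel by integration by parts. Then $Z\Gamma g$ and $\Gamma Zg$ are both sums of kernels of size $K^{a-3}$ applied to $\partial_x^jg_l$, with $a+2j\le s$. A term with $2j=s$ occurs only if $Z$ consists of $s/2$ heavy letters, and it cancels in the commutator. So we may assume $2j\le s-2$. A word of order at most $3$ contains at most one heavy letter. Applying it gives terms bounded by $K^a|\partial_x^jg_l|_0+K^{a-2}|\partial_x^{j+1}g_l|_0\le C|g_l|_s$.

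(b) The terms in which all heavy letters fall on $g_l$ cancel. Each remaining term $e_l$ is a kernel of size $K^{a-3/2}$ applied to $\partial_x^jg_l$, with $a+2j\le s-1$ and $2j\le s-2$. Hence $|e_l|\le CK^{-5/2}|g_l|_s$ and $|\partial_ze_l|\le CK^{-1/2}|g_l|_s$. Agmon's inequality on $I$ gives
\[
\|e_l\|_{L^\infty(I)}\le CK^{-3/2}\Big(\int_I|g_l|_s^2\dd z\Big)^{1/2},
\]
and we sum over $l$.

(c) The function $J\phi$ is an average of translates of $\phi$ in $y$, by vectors that are linear in $w$ and smooth in $x$. A derivative $\partial_w$ therefore acts on it like $Y$. A heavy letter acts either on $\phi$, or like $wY$. In the latter case we attach the factor $w$ to $g$. So every term of the Leibniz formula, other than $VZg$, is bounded by $CU_r|g|_{s-r}$ for some $1\le r\le s$. The commutator $[Z,Y_1]$ is $Y_2$ times an operator of order $s-2$, and gives terms of the same kind.
\end{proof}

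\section{Estimates for the electric field}\label{Field}

Most magnetic lines are not closed, so we use norms that are uniformly local along them. On the time interval $[0,t]$, put
\begin{gather*}
\ul G^2=\sup_I\int_0^t\!\!\int_I|G|_0^2\dd z\dd\tau,\qquad\sD_s^2=\sup_I\int_0^t\!\!\int_I|g|_s^2\dd z\dd\tau,\\
\sE_s^2=\sup_{\tau\le t}\,\sup_I\int_I|g|_s^2\dd z,\qquad\sU_s^2=\sup_I\int_0^t\sup_{x\in I}U_s^2\dd\tau .
\end{gather*}
The following linear estimate is the key to the proof.

\begin{pro}\label{key}
Let $|g|_4$ and $|\partial_tg|_0$ be bounded for $\tau\le t$, and assume that
\begin{equation}\label{lin}
\partial_tg+\cA(g+\Gamma g)=G_0+Y\cdot G_1 .
\end{equation}
Then, with $C$ independent of $t$,
\[
\sU_0\le C\Big(\sup_x|g(0)|_2+\ul{G_0}+\ul{G_1}+\sD_1\Big)^{3/5}\,\sD_1^{3/10}\,\sD_0^{1/10}.
\]
\end{pro}

\begin{proof}
Fix a segment $I$, and let $I'$ be the concentric segment of length $3$. Fix a mode $l$. All constants are independent of $I$ and $l$.

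\emph{Step 1. Reduction to one space and one velocity variable.} Let $M_1(w_\parallel)$ be the one dimensional Gaussian, let $h=g+\Gamma g$, and define
\[
p=\int_{\R^2}\sj g_l\,M\dd w_\perp,\qquad\rho=\sum\int_\R p\dd w_\parallel=P\phi_l,\qquad\beta=P^{-1}\int_{\R^3}\sj^2M\dd w .
\]
Then $\int\sj h_lM\dd w_\perp=p+\beta M_1\rho$. The functions $\beta(z)$, one for each species, are nonnegative, bounded and Lipschitz, uniformly in $l$. Multiply the mode $l$ of \eqref{lin} by $\sj M$ and integrate in $w_\perp$. We obtain
\begin{equation}\label{oneD}
\partial_tp+v_Tw_\parallel\,\partial_z(p+\beta M_1\rho)-\nu\,\partial_{w_\parallel}^2p=r,
\end{equation}
where $v_T$ is constant along the line, and
\begin{equation}\label{rbound}
\|r\|_{L^2(\dd w_\parallel)}\le CK^{1/2}\,\mathsf n_l,\qquad\mathsf n_l=|G_{0,l}|_0+|G_{1,l}|_0+|g_l|_1 .
\end{equation}
To check \eqref{rbound}, recall that $\sj$ has size $K^{-1/2}$, and note that the Gaussian absorbs all powers of $w$. The terms of $r$ are the following.
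\begin{itemize}
\item The sources give $K^{-1/2}(|G_{0,l}|_0+K|G_{1,l}|_0)$.
\item The term containing $\partial_z\sj$ and the magnetic drift give $K^{1/2}|h_l|_0$.
\item The mirror force gives $K^{-1/2}|\nabla_wh_l|_0$.
\item The perpendicular part of $L$ gives $K^{1/2}|\nabla_wh_l|_0$, after one integration by parts. The term $\Delta_\perp h$ gives $K^{3/2}|h_l|_0$.
\item The parallel part of $L$ annihilates $\Gamma g$, and produces $\nu\partial_{w_\parallel}^2p+\nu\partial_{w_\parallel}(w_\parallel p)$. The second of these terms gives $K^{-1/2}|g_l|_1$.
\end{itemize}
Since $|h_l|_1+K|h_l|_0\le C|g_l|_1$, this proves \eqref{rbound}.

Now multiply \eqref{oneD} by a cutoff $\varphi(z)$, supported in an interval of small length $d$ around a point $z_0\in I$. This adds to $r$ the term $v_Tw_\parallel\varphi'(p+\beta M_1\rho)$, which also obeys \eqref{rbound}, with a constant depending on $d$. In Steps 2 and 3, the letters $p,\rho,r$ denote the localized functions.

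\emph{Step 2. A Volterra equation.} Take the Fourier transform in $(z,w_\parallel)$, with dual variables $(\xi,\eta)$. The operator acting on $p$ becomes $\partial_t-v_T\xi\partial_\eta+\nu\eta^2$. The transform of $w_\parallel M_1$ is $-i\eta e^{-\eta^2/2}$. Integrate along the characteristic that ends at $\eta=0$, and sum over the species. With $*$ the convolution on $[0,t]$, we get
\begin{equation}\label{Volt}
\hat\rho+\sum\cK*\widehat{\beta\rho}=\hat\rho_0,
\end{equation}
where, writing $e(\tau)=\exp(-\nu v_T^2\xi^2\tau^3/3)$,
\begin{gather*}
\cK(\tau)=e(\tau)\,\cK^0(\tau),\qquad\cK^0(\tau)=v_T^2\xi^2\tau\,e^{-v_T^2\xi^2\tau^2/2},\\
\hat\rho_0(t,\xi)=\sum\Big(e(t)\,\hat p(0,\xi,v_T\xi t)+\int_0^te(\tau)\,\hat r(t-\tau,\xi,v_T\xi\tau)\dd\tau\Big).
\end{gather*}
We have $\|e\|_{L^2(\R_+)}\le C|\xi|^{-1/3}$. The inequalities of Minkowski and Cauchy--Schwarz, with the change of variable $\eta=v_T\xi\tau$, give
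\begin{equation}\label{free}
\|\hat\rho_0(\cdot,\xi)\|_{L^2(0,t)}\le C\sum\Big(|\xi|^{-1/2}\|\hat p(0,\xi,\cdot)\|_{L^2_\eta}+|\xi|^{-5/6}\|\hat r(\cdot,\xi,\cdot)\|_{L^2_{\tau,\eta}}\Big).
\end{equation}

\emph{Step 3. The Penrose condition.} We have $\|\cK^0\|_{L^1}=1$ and $\|\cK-\cK^0\|_{L^1}\le C/|\xi|$. The Laplace transform of $\cK^0$ at $|\xi|\omega$ is $Q(\omega/v_T)$, where
\[
Q(\omega)=\int_0^\infty e^{-\omega\tau}\tau e^{-\tau^2/2}\dd\tau=\int_\R\frac{w_\parallel^2\,M_1}{w_\parallel^2+\omega^2}\dd w_\parallel,\qquad\mathrm{Re}\,\omega>0 .
\]
The function $Q$ is continuous on $\mathrm{Re}\,\omega\ge0$, tends to zero at infinity, and is positive on $[0,\infty)$. Elsewhere in this closed half plane, $\mathrm{Im}\,Q$ is nonzero and has the sign opposite to that of $\mathrm{Im}\,\omega$. In the interior this follows from the second formula. On the boundary, $\mathrm{Im}\,Q(ia)=-\sqrt{\pi/2}\,a\,e^{-a^2/2}$.

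Since $\beta\ge0$, the function $1+\sum\beta(z_0)Q(\omega/v_T)$ has no zero in the closed half plane. By compactness its modulus is bounded below, uniformly in $\beta(z_0)$ and $v_T$. By the Paley--Wiener theorem, the operator $1+\sum\beta(z_0)\cK^0*$ has a causal inverse, which is bounded on $L^2(0,t)$ uniformly in $t$ and $\xi$.

We write \eqref{Volt} as
\[
\hat\rho+\sum\beta(z_0)\,\cK^0*\hat\rho=\hat\rho_0-\sum\cK^0*\big((\beta-\beta(z_0))\rho\big)^\wedge-\sum(\cK-\cK^0)*\widehat{\beta\rho}
\]
and apply this inverse for $|\xi|\ge1$. On the support of $\rho$ we have $|\beta-\beta(z_0)|\le Cd$, and $\beta$ is Lipschitz. The Slobodeckij form of the norm then gives
\[
\|(\beta-\beta(z_0))\rho\|_{H^{5/6}}\le Cd\,\|\rho\|_{H^{5/6}}+C\|\rho\|_{L^2},
\]
with $C$ independent of $d$. We fix $d$ so small that the first term can be absorbed. Using \eqref{free}, and bounding the frequencies $|\xi|\le1$ by the $L^2$ norm, we obtain
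\[
\|\rho\|_{L^2_\tau H^{5/6}_z}\le C\|\rho\|_{L^2_{\tau,z}}+C\sum\Big(\|p(0)\|_{H^1_zL^2_{w_\parallel}}+\|r\|_{L^2}\Big).
\]
Cover $I$ by finitely many cutoffs, and recall that $\phi_l=\rho/P$, where $K^2/P$ is bounded and Lipschitz. By \eqref{rbound},
\begin{equation}\label{gain}
K^3\int_0^t\|\phi_l\|_{H^{5/6}(I)}^2\dd\tau\le C\int_{I'}|g_l(0)|_2^2\dd z+C\int_0^t\!\!\int_{I'}\mathsf n_l^2\dd z\dd\tau .
\end{equation}

\emph{Step 4. Interpolation.} Put
\[
a_l=K^{3/2}\|\phi_l\|_{H^{5/6}(I)},\qquad b_l=K^{7/2}\|\phi_l\|_{L^2(I)},\qquad c_l=K^{5/2}\|\phi_l\|_{L^2(I)} .
\]
The Gagliardo--Nirenberg inequality gives
\[
K\|\phi_l\|_{L^\infty(I)}\le CK\|\phi_l\|_{H^{5/6}(I)}^{3/5}\|\phi_l\|_{L^2(I)}^{2/5}=CK^{-6/5}\,a_l^{3/5}\,b_l^{3/10}\,c_l^{1/10}.
\]
The factor $K^{-6/5}$ is square summable over $\Z^2$. In $L^2(0,t;\ell^2)$, the sequence $a_l$ is bounded by \eqref{gain}. By \eqref{size}, the sequences $b_l$ and $c_l$ are bounded there by $C\sD_1$ and $C\sD_0$. Hölder's inequality in $l$ and in time concludes the proof.
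\end{proof}

\begin{remark}
Hypoellipticity alone gains $2/3$ of a derivative in $z$. With this exponent Step 4 produces at best $K^{-1}$, which is not square summable. The further gain of $1/6$, due to the velocity average, is what closes the argument.
\end{remark}

\section{Global existence of regular solutions}\label{Glob}

\subsection{A priori estimates}

For the construction below, we allow a measurable factor $\vartheta(t)\in[0,1]$ in front of the nonlinear term:
\begin{equation}\label{trunc}
\partial_tg+\cA(g+\Gamma g)+\vartheta\,Y\cdot(Vg)=\cR,\qquad g(0)=g_{\rm in}.
\end{equation}

\begin{pro}\label{apriori}
Let $s$ be even. Let $g$ solve \eqref{trunc} on $[0,t_*]$, with $|g|_{s+4}$ and $|\partial_tg|_s$ bounded. Then
\[
\sE_s+\sD_{s+1}+\sU_s\le C\qquad\text{on }[0,t_*],
\]
where $C$ depends only on $s$, $t_*$, $g_{\rm in}$ and the coefficients of the system. In particular $C$ does not depend on $\vartheta$.
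\end{pro}

\begin{proof}
Let $Z$ be a word of order at most $s$, and put $g'=Zg$ and $h'=g'+\Gamma g'$. Then
\begin{equation}\label{diff}
\partial_tg'+\cA h'=G_0-\vartheta\,Y\cdot(Vg'+G_1),
\end{equation}
where $G_1$ is given by Lemma \ref{field}(c) and
\[
G_0=Z\cR-[Z,\cA](g+\Gamma g)-\cA[Z,\Gamma]g .
\]
By Lemmas \ref{calc} and \ref{field}, $|G_0|_0\le C(1+|g|_{s+1})$. We denote by $\mathsf G$ the maximum of $\ul{G_1}$ over all such words. Thus $\mathsf G=0$ if $s=0$, and in general
\begin{equation}\label{G1}
\mathsf G\le C\sum_{r=1}^s\sU_r\,\sE_{s-r}.
\end{equation}

\emph{The energy inequality.} Take the scalar product of \eqref{diff} with $h'$, and integrate along a whole magnetic line against the weight $\exp(-\sqrt{1+z^2})$. The time derivative acts on $\frac12(g',g'+\Gamma g')$, which is comparable to $|g'|_0^2$. For $\cA$ we use \eqref{c2}. The derivative of the weight produces a term bounded by $C|h'|_0|h'|_1$, and we have $|g'|_1\le|h'|_1+C|g'|_0$. The transport term gives
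\[
(Y\cdot(Vg'),h')=-(Vg',Y\Gamma g').
\]
This vanishes if $s=0$, and is at most $CU_0|g'|_0^2$ in general.

The weight is summable over the unit segments of the line, and any segment can be placed at $z=0$. We take the supremum over the segments, sum over $Z$, and use \eqref{c1}. This yields
\begin{equation}\label{energy}
\sE_s^2+\sD_{s+1}^2\le C\Big(1+\sD_s\sD_{s+1}+\mathbf 1_{\{s>0\}}\,\sU_0\sE_s\sD_s+\mathsf G\,\sD_{s+1}\Big).
\end{equation}
We shall combine it with $\sD_s^2(t)\le\int_0^t\sE_s^2(\tau)\dd\tau$.

\emph{The case $s=0$.} By \eqref{energy} and Gronwall's lemma, $\sE_0$ and $\sD_1$ are bounded. Since $\ul{Vg}\le C\sU_0\sE_0$, Proposition \ref{key} gives
\[
\sU_0\le C(1+\sU_0)^{3/5}.
\]
As $\sU_0$ is finite, it is bounded. This is the point where the problem turns out to be subcritical.

\emph{The induction.} Let $s\ge2$ and assume the result for $s-2$. We claim that for every $\delta>0$
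\begin{equation}\label{tame}
\mathsf G\le\delta\,\sE_s+C_\delta(1+\sU_s).
\end{equation}
Indeed \eqref{c1} gives $\sE_{s-1}\le C\sE_s^{1/2}$. If $s\ge4$, the terms of \eqref{G1} with $r\le s-2$ are therefore bounded by $C\sE_s^{1/2}$, and the other two by $C\sU_s$. If $s=2$, Landau's inequality in $y$ gives $U_1^2\le CU_0U_2$. Hence $\mathsf G\le C(\sU_2\sE_2)^{1/2}+C\sU_2$. In both cases \eqref{tame} follows.

Apply Proposition \ref{key} to \eqref{diff}, for the words that occur in $U_s$. We have $\ul{Vg'}\le C\sU_0\sE_s\le C\sE_s$. By Lemma \ref{field}(b) and Young's inequality, we get for every $\delta>0$
\[
\sU_s\le\delta\,(1+\sD_{s+1}+\sE_s+\mathsf G)+C_\delta\,\sD_s .
\]
Insert here \eqref{tame} with parameter $1$, and absorb $\sU_s$ on the left. Then use \eqref{tame} again, with a small parameter. We obtain, for every $\delta>0$,
\[
\sU_s+\mathsf G\le\delta\,(\sE_s+\sD_{s+1})+C_\delta(1+\sD_s).
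\]
For small $\delta$, inequality \eqref{energy} becomes
\[
\sE_s^2+\sD_{s+1}^2\le C(1+\sD_s^2)\le C\Big(1+\int_0^t\sE_s^2\dd\tau\Big).
\]
Gronwall's lemma bounds $\sE_s$ and $\sD_{s+1}$, and then $\sU_s$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $H^s$ be the space with norm $\|g\|_s^2=\int|g|_s^2\dd x$. The embedding $H^{s+4}\subset H^s$ is compact, and $\sup_x|g|_s\le C\|g\|_{s+4}$. Fubini's theorem along the flow of $b$ gives $\|g(t)\|_s\le C\sE_s$.

\emph{Step 1. A truncated problem.} Consider the quasi-elliptic operator of order $4$
\[
\Lambda=1-\partial_\sigma^2-\partial_\theta^2-\partial_\zeta^2+(Y_1^2+Y_2^2)^2+L^2 .
\]
It is self-adjoint on $H^0$, with compact resolvent. By integration by parts and the commutator rule, $\int(\Lambda g,g)\dd x$ is equivalent to $\|g\|_2^2$. In the same way, $\|\Lambda^jg\|_i$ is equivalent to $\|g\|_{4j+i}$ for $i=0,1$. The spectral projections $\Pi$ of $\Lambda$ on bounded intervals have finite rank, and are uniformly bounded on $H^2$ and on $H^{4j}$.

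Fix $t_*$, an integer $n=4j\ge24$, and $s=n/2+2+2$, which is even. For a number $C_*>0$ let $\vartheta=\chi(\|g\|_s/C_*)$, with $\chi$ the cutoff of Section \ref{Der}. In the range of $\Pi$ we solve the ordinary differential equation
\[
\partial_tg+\Pi\cA\Pi(g+\Gamma g)+\vartheta\,\Pi\,Y\cdot(Vg)=\Pi\cR,\qquad g(0)=\Pi g_{\rm in}.
\]
Let $Z=\Lambda^j$, $g'=Zg$ and $h'=\Pi(g'+\Gamma g')$. Then
\[
Z\Pi(g+\Gamma g)=h'+\Pi[Z,\Gamma]g,\qquad\|\Pi[Z,\Gamma]g\|_2\le C\|g\|_n
\]
by Lemma \ref{field}(a). Apply $Z$ to the equation and take the $H^0$ product with $h'$. The terms are estimated as follows.
\begin{itemize}
\item By \eqref{c2}, $\cA h'$ gives at least $c\|h'\|_1^2-C\|g\|_n^2$.
\item The term $\cA\Pi[Z,\Gamma]g$ gives at most $C\|g\|_n\|h'\|_1$, since each word of order $3$ has a light letter that can be moved onto $h'$.
\item By \eqref{c1}, $[Z,\cA]\Pi(g+\Gamma g)$ gives at most $C(\|h'\|_1+\|g\|_n)\|g\|_n$. The source gives at most $C(1+\|g\|_n^2)$.
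\item By Lemma \ref{field}, the nonlinear term gives at most
\[
C\vartheta\,\Big(\sup_x|g|_{n/2}\Big)\|g\|_n\|h'\|_1\le CC_*\|g\|_n\|h'\|_1 .
\]
\end{itemize}
Gronwall's lemma bounds $g$ in $L^\infty(0,t_*;H^n)$, uniformly in $\Pi$. The equation then bounds $\partial_tg$ in $L^\infty(0,t_*;H^{n-4})$. A subsequence converges in $C([0,t_*];H^{n-4})$ to a solution of \eqref{trunc} with the same bounds.

\emph{Step 2. Removal of the truncation.} Since $s\le n-8$, Proposition \ref{apriori} applies to this solution. It bounds $\|g\|_s$ by a constant independent of $C_*$. If $C_*$ is chosen larger than this constant, then $\vartheta=1$, and $g$ solves \eqref{sym} on $[0,t_*]$.

\emph{Step 3. Uniqueness.} Let $g_1,g_2\in L^\infty(0,t_*;H^{24})$ be two solutions, with fields $V_1,V_2$, and let $\bar g=g_1-g_2$. The difference of the nonlinear terms is $V_2\cdot Y\bar g+(V_1-V_2)\cdot Yg_1$. By Lemma \ref{field}, its scalar product with $\bar g+\Gamma\bar g$ is at most
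\[
C\big(|g_2|_0+|g_1|_1\big)|\bar g|_0^2\le C|\bar g|_0^2 .
\]
The energy inequality and Gronwall's lemma give $\bar g=0$.

Hence the solution does not depend on $n$ or $t_*$. It is global and belongs to every $H^n$. By the equation, so do all its time derivatives. The system commutes with the rotations of $w_\perp$, so $g$ is gyrotropic. The energy inequality on a single line shows that $g$ vanishes on every torus on which $g_{\rm in}$, $\nabla N$ and $\nabla T$ vanish. In particular $g=0$ for $\psi$ near $0$ and $1$, and $g$ is smooth in the original variable $\psi$.

\emph{Step 4. Growth in velocity.} The potential $\phi$ is now known to be smooth. Thus $g$ solves the linear equation
\[
\partial_tg+\cA g+Y\cdot(Vg)=\cR-\cA\,\sj\phi,
\]
whose right hand side grows polynomially in $w$, together with all its derivatives.

Fix $0<\delta<1/2$ and replace the weight $M$ by $M_\delta=e^{-\delta|w|^2}$. We have $L=L_\delta-(1-2\delta)\,w\cdot\nabla_w$, where $L_\delta=\Delta_w-2\delta\,w\cdot\nabla_w$ is symmetric for $M_\delta$. Moreover
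\[
-\int(w\cdot\nabla_wg)\,g\,M_\delta\dd w=\frac12\int(3-2\delta|w|^2)\,g^2M_\delta\dd w\le\frac32\int g^2M_\delta\dd w .
\]
So Lemma \ref{calc} holds for the new weight. Lemma \ref{field}(c) also holds, with bounded $U_r$. We repeat Step 1 for the linear equation, with $\Gamma=0$, $\vartheta=1$, and $L_\delta$ in place of $L$ in $\Lambda$. This gives a solution in each space $H^n$ built on $M_\delta$. These spaces are contained in the previous ones, where the linear equation has only one solution, namely $g$. By the Sobolev embedding, every derivative of $g$ is $O(e^{\delta|w|^2})$ on $[0,t_*]$. Since $\delta$ is arbitrary, $g\in\cS$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abel} I. G. Abel, G. G. Plunk, E. Wang, M. Barnes, S. C. Cowley, W. Dorland, A. A. Schekochihin, Multiscale gyrokinetics for rotating tokamak plasmas: fluctuations, transport and energy flows, Rep. Prog. Phys. 76 (2013), 116201.

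\bibitem{Bed} J. Bedrossian, Suppression of plasma echoes and Landau damping in Sobolev spaces by weak collisions in a Vlasov--Fokker--Planck equation, Ann. PDE 3 (2017), no. 19.

\bibitem{BCH} M. A. Beer, S. C. Cowley, G. W. Hammett, Field-aligned coordinates for nonlinear simulations of tokamak turbulence, Phys. Plasmas 2 (1995), 2687--2700.

\bibitem{Bos} M. Bostan, The Vlasov--Poisson system with strong external magnetic field. Finite Larmor radius regime, Asymptot. Anal. 61 (2009), 91--123.

\bibitem{BV} M. Bostan, A.-T. Vu, Long time behavior for collisional strongly magnetized plasma in three space dimensions, arXiv:2303.16669.

\bibitem{Bou} F. Bouchut, Hypoelliptic regularity in kinetic equations, J. Math. Pures Appl. 81 (2002), 1135--1159.

\bibitem{Bre} Y. Brenier, Convergence of the Vlasov--Poisson system to the incompressible Euler equations, Comm. Partial Differential Equations 25 (2000), 737--754.

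\bibitem{BFT} F. Butori, F. Flandoli, Y. Tahraoui, Hasegawa--Mima equation as limit of a magnetized pressureless Euler--Boltzmann system, arXiv:2610.30788.

\bibitem{CS} J. A. Carrillo, J. Soler, On the initial value problem for the Vlasov--Poisson--Fokker--Planck system with initial data in $L^p$ spaces, Math. Methods Appl. Sci. 18 (1995), 825--839.

\bibitem{Catto} P. J. Catto, Linearized gyro-kinetics, Plasma Phys. 20 (1978), 719--722.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Global weak solutions of Vlasov--Maxwell systems, Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{FN} E. Feireisl, A. Novotn\'y, Weak-strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012), 683--706.

\bibitem{FR} F. Filbet, L. M. Rodrigues, Asymptotics of the three-dimensional Vlasov equation in the large magnetic field limit, J. \'Ec. polytech. Math. 7 (2020), 1009--1067.

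\bibitem{FS} E. Fr\'enod, E. Sonnendr\"ucker, The finite Larmor radius approximation, SIAM J. Math. Anal. 32 (2001), 1227--1247.

\bibitem{FC} E. A. Frieman, L. Chen, Nonlinear gyrokinetic equations for low-frequency electromagnetic waves in general plasma equilibria, Phys. Fluids 25 (1982), 502--508.

\bibitem{GH} P.-A. Giorgi, M. Hauray, Well-posedness of a 2D gyrokinetic model with equal Debye length and Larmor radius,  arXiv:2207.04428.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GSR} F. Golse, L. Saint-Raymond, The Vlasov--Poisson system with strong magnetic field, J. Math. Pures Appl. 78 (1999), 791--817.

\bibitem{HK} D. Han-Kwan, The three-dimensional finite Larmor radius approximation, Asymptot. Anal. 66 (2010), 9--33.

\bibitem{HKR} D. Han-Kwan, F. Rousset, Quasineutral limit for Vlasov--Poisson with Penrose stable data, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 1445--1495.

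\bibitem{HN} M. Hauray, A. Nouri, Well-posedness of a diffusive gyro-kinetic model, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 529--550.

\bibitem{Jenko} F. Jenko, W. Dorland, M. Kotschenreuther, B. N. Rogers, Electron temperature gradient driven turbulence, Phys. Plasmas 7 (2000), 1904--1910.

\bibitem{Pen} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma, Phys. Fluids 3 (1960), 258--265.

\bibitem{Yau} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg--Landau models, Lett. Math. Phys. 22 (1991), 63--80.

\end{thebibliography}

\end{document}
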